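\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{claim}{Claim}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sect}{Sect}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inter}{int}
\newcommand{\eps}{\varepsilon}
\newcommand{\tg}{\widetilde g}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}

\title[Spectral Ricci bounds and handle decompositions]{Handle decompositions under spectral Ricci lower bounds and mean-convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every $n\ge2$ and every $\gamma\ge0$, which compact $n$-manifolds with boundary carry a metric and a positive function $u$ with
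\[
-\gamma\Delta u+\Ric\cdot u\ge0,\qquad H_{\partial M}+\gamma u^{-1}u_\nu\ge0 ,
\]
and strict inequality somewhere. If $n=2$ or $\gamma\le\frac{n-1}{n-2}$, they are the manifolds built from handles of index at most $n-2$. Equivalently, they are those admitting positive sectional curvature and strictly mean-convex boundary. This removes the restriction $n\ne4$ from a theorem of Antonelli--Li--Sweeney. For larger $\gamma$, every compact manifold with boundary occurs.

The first assertion comes from a structure theorem for complete manifolds with a compact boundary component. We also show that the compactness assumption in the spectral Kasue theorem can be dropped for $n=2$ but not for $n=3$, and that the analogous statement for closed manifolds fails well below $\gamma=\frac{n-1}{n-2}$ in infinitely many dimensions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Throughout, $M^n$ is a smooth connected manifold with $n\ge2$. Given a smooth metric $g$, the function $\Ric$ is the least eigenvalue of the Ricci tensor $\Ric_g$. We write $\nu$ for the outward unit normal of $\partial M$ and $H_{\partial M}$ for the corresponding mean curvature. For $\gamma\ge0$, we call $(g,u)$ a \emph{$\gamma$-admissible pair} if $g$ is complete, $0<u\in C^{2,\alpha}_{\rm loc}(M)$, and
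\begin{equation}\label{eq:adm}
-\gamma\Delta u+\Ric\cdot u\ge0\ \text{ on }M,\qquad H_{\partial M}+\gamma u^{-1}u_\nu\ge0\ \text{ on }\partial M .
\end{equation}
The pair is \emph{strict} if both inequalities are strict at every point. A complete metric with $H_{\partial M}\geq0$ and $\lambda_1(-\gamma\Delta+\Ric)\ge0$, under Neumann conditions, belongs to an admissible pair.

On closed manifolds, the value $\gamma=\frac{n-1}{n-2}$ is the threshold for finiteness of the fundamental group under $\lambda_1(-\gamma\Delta+\Ric)>0$; see \cite{AX}. Antonelli, Li and Sweeney \cite{ALS} showed that the same value governs manifolds with boundary. Let $M$ be compact, $n\ge3$ and $\gamma\le\frac{n-1}{n-2}$, and suppose that \eqref{eq:adm} holds with one inequality strict everywhere. They prove that $\pi_1(M,\partial M)=0$. Using a theorem of Lawson--Michelsohn \cite{LM}, they deduce that, \emph{if $n\neq4$}, then $M$ has a metric with $\Sect>0$ and $H_{\partial M}>0$ \cite[Theorem 3]{ALS}. For each larger $\gamma$ they give a counterexample.

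Dimension four is excluded because this route requires cancelling handles using only the condition $\pi_1(M,\partial M)=0$, and no such cancellation theorem is available there. The following question is thus left open both for $n=4$ and above the threshold.

\begin{question}\label{q}
Given $n$ and $\gamma$, which compact $n$-manifolds with nonempty boundary carry a strict $\gamma$-admissible pair?
\end{question}

Theorem \ref{thm:main} answers it for all $n$ and $\gamma$.

\subsection{Main results}
Instead of cancelling handles, we construct the required handle decomposition directly from $(g,u)$. This needs neither compactness of $M$ nor any strict inequality.

\begin{theorem}\label{thm:structure}
Let $(g,u)$ be a $\gamma$-admissible pair on $M^n$, and let $\Sigma$ be a compact component of $\partial M$. If $n\ge3$, assume $0\le\gamma\le\frac{n-1}{n-2}$. If $n=2$, assume that $0\le\gamma<4$ or that $M$ is compact. Then exactly one of the following holds.
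\begin{enumerate}
\item[(a)] $(M,g)$ is a warped product $([0,L]\times\Sigma,\,ds^2+f(s)^2g_\Sigma)$, or the quotient of one by an isometry $(s,x)\mapsto(L-s,\tau x)$, where $\tau$ is a free involution of $\Sigma$. The function $u^\gamma f^{n-1}$ is constant, and equality holds everywhere in both parts of \eqref{eq:adm}. Moreover, $f$ is constant unless $n\ge3$ and $\gamma=\frac{n-1}{n-2}$.
\item[(b)] $\partial M=\Sigma$, and there is a proper Morse function $F:M\to[0,\infty)$ such that $F^{-1}(0)=\Sigma$ is a regular level and every critical point has index at least $2$.
\end{enumerate}
\end{theorem}

\begin{remark}
We compare Theorem \ref{thm:structure} with earlier work.
\begin{enumerate}
\item In case (b), $M$ is obtained from a collar of $\Sigma$ by attaching handles of index at least $2$, so $\pi_1(M,\partial M)=0$. Hence the theorem contains Theorems 1 and 2 and Corollary 1 of \cite{ALS}, the first of which extends Kasue's splitting theorem \cite{Kas}. Our proof does not rely on those results.
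\item The idea of turning the distance from the boundary into a partially convex Morse function is due to Sha \cite{Sha86} and Wu \cite{Wu}, under pointwise curvature bounds. We apply it to the distance of $u^{2\gamma}g$, whose geodesics were used in \cite{HW,ALS}. The closest precedent we know is the work of An--Yoon \cite{AY}. On open four-manifolds with $\Ric\ge0$ and Euclidean volume growth, they obtain a three-convex Morse exhaustion from a Busemann function of $u^2g$, for a Green potential $u$.
\item Warped products are known to appear at $\gamma=\frac{n-1}{n-2}$. Sun--Wang--Zhu \cite{SWZ} treat manifolds with a weighted line, and noncompact manifolds with compact connected boundary, under a conformal completeness assumption. Mannella--Pozzetta \cite{MP} treat two-ended three-manifolds. For compact $M$ with disconnected boundary, (a) corresponds to Wylie's weighted splitting theorem \cite{Wy}, through a conformal identity recorded in \cite{SWZ}. Theorem \ref{thm:structure} assumes no conformal completeness and no bound on $u$.
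\end{enumerate}
\end{remark}

To pass from handles to metrics we use the following known result.

\smallskip\noindent\textbf{Handlebody theorem} (\cite{LM}, \cite{Sha87}). \emph{A compact connected $n$-manifold with nonempty boundary that has a handle decomposition with all indices at most $n-2$ admits a metric with $\Sect>0$ and $H_{\partial M}>0$.}
\smallskip

This holds in every dimension. It combines Gromov's theorem that every open manifold has a possibly incomplete metric with $\Sect>0$ \cite{Gr} with the Lawson--Michelsohn construction, which attaches ambient handles of codimension at least two while preserving strict mean-convexity. We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $M^n$ be compact with nonempty boundary, $n\ge2$, and let $\gamma\ge0$. If $n=2$ or $\gamma\le\frac{n-1}{n-2}$, the following are equivalent.
\begin{enumerate}
\item $M$ carries a $\gamma$-admissible pair for which one of the inequalities \eqref{eq:adm} is strict at some point.
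\item $M$ carries a $\gamma$-admissible pair, and $M$ is not a $[0,1]$-bundle over a closed manifold.
\item $M$ has a handle decomposition with all indices at most $n-2$.
\item $M$ admits a metric with $\Sect>0$ and $H_{\partial M}>0$.
\end{enumerate}
If instead $n\ge3$ and $\gamma>\frac{n-1}{n-2}$, then every such $M$ carries a smooth strict $\gamma$-admissible pair.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each of (1) and (2) excludes case (a) of Theorem \ref{thm:structure}. In case (b), the function $-F$ attains its maximum exactly on $\partial M$, and its critical points have index at most $n-2$. This gives (3). The handlebody theorem gives (3)$\Rightarrow$(4), and taking $u\equiv1$ gives (4)$\Rightarrow$(1). Next, (3) forces $H_{n-1}(M;\mathbb Z_2)=0$, which fails for a $[0,1]$-bundle over a closed manifold. So (3) and (4) together imply (2). The last assertion is Proposition \ref{prop:flex}.
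\end{proof}

\begin{remark}
Two low dimensions deserve comment.
\begin{enumerate}
\item For $n=4$ and $\gamma\le\frac32$, the manifolds in question are exactly the $2$-handlebodies. We do not decide whether $\pi_1(M,\partial M)=0$ alone implies (3) in this dimension.
\item For $n=3$, the proof does not use the Poincar\'e conjecture.
\end{enumerate}
\end{remark}

In \cite[Remark 1(1)]{ALS} it is asked whether the splitting theorem holds without a compact boundary component when $n\in\{2,3\}$. For $\gamma=0$ it does; the case $n=3$ is due to Cucinotta--Mondino \cite{CM}. For $\gamma>0$ the two dimensions behave differently.

\begin{theorem}\label{thm:noncompact}
\begin{enumerate}
\item Let $0\le\gamma<4$, and let $(g,u)$ be a $\gamma$-admissible pair on a surface $M$ with $\partial M\neq\emptyset$ and $\pi_1(M,\partial M)\ne0$. Then $u^\gamma$ is constant, and $M$ is a flat strip, cylinder or M\"obius band with geodesic boundary. In particular, $M$ splits isometrically if $\partial M$ is disconnected.
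\item For all $n\ge3$ and $\gamma>0$, there is a strict $\gamma$-admissible pair on $[0,1]\times\mathbb R^{n-1}$ with $\Sect\equiv-1$.
\end{enumerate}
\end{theorem}

The example in (2) satisfies \eqref{eq:adm}, which is the hypothesis of \cite[Theorem 1]{ALS}. It does not address the narrower problem in which $u_\nu=0$ is also required.

Finally, the boundary is essential in Theorem \ref{thm:main}. Let $\gamma(n)$ be the supremum of those $\gamma$ for which every closed $n$-manifold with $\lambda_1(-\gamma\Delta+\Ric)\ge0$ also has a metric with $\Ric\ge0$. Question 1 of \cite{ALS} asks for $\gamma(n)$, and the bound $\gamma(n)\le\frac{n-1}{n-2}$ is noted there. We do not find $\gamma(n)$, but we show that it tends to zero along an infinite set of dimensions.

\begin{theorem}\label{thm:closed}
\begin{enumerate}
\item Let $n\ge6$ and $\gamma>\frac{n^2}{2(n-2)^2}$, a number smaller than $\frac{n-1}{n-2}$. Then every closed simply connected $n$-manifold has a metric with $\lambda_1(-\gamma\Delta+\Ric)>0$.
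\item Let $n\ge8$. Then $\gamma(n)\le\frac4{n-2}$ if $n\equiv1,2\pmod 8$, and $\gamma(n)\le\frac9{2(n-2)}$ if $n\equiv0\pmod4$.
\end{enumerate}
\end{theorem}

For existence results of a similar flavor under a different condition, positive Bakry--\'Emery Ricci curvature, see \cite{RT,Li}.

\smallskip
\textbf{Structure of the paper.} Section \ref{sec:prelim} contains a Riccati identity and two approximation lemmas. Section \ref{sec:sharp} constructs the examples for the last part of Theorem \ref{thm:main} and for Theorem \ref{thm:noncompact}(2). Section \ref{sec:rigid} reduces Theorem \ref{thm:structure} to strict pairs. Section \ref{sec:proofs} builds the Morse function and treats surfaces. Theorem \ref{thm:closed} is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

If $(g,u)$ is $0$-admissible, then $(g,1)$ is $1$-admissible. We therefore assume $\gamma>0$ from now on, and set
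\[
w:=\gamma\log u,\qquad \tg:=e^{2w}g,\qquad q:=\Ric-\Delta w-\tfrac1\gamma|\nabla w|^2,\qquad a:=\tfrac{n-3}{n-1}.
\]
Then \eqref{eq:adm} reads $q\ge0$ and $H_{\partial M}+w_\nu\ge0$. The metric $\tg$ need not be complete. When convenient, we extend $M$, $g$ and $w$ slightly across $\partial M$, with no curvature condition on the extension.

\subsection{The Riccati identity}
Let $b$ solve $|\nabla b|=e^w$, and put $N:=e^{-w}\nabla b$. The integral curves of $N$ are $\tg$-geodesics parameterized by $g$-arclength. A prime denotes the derivative along $N$, and $\nabla^\perp$ is the part of the gradient orthogonal to $N$. Let $A$, $A^\circ$ and $H=\operatorname{div}N$ be the second fundamental form of the level sets of $b$, its trace-free part and its trace. Put $h:=H+w'$.

\begin{lemma}\label{lem:riccati}
For any smooth $w$ and $b$ with $|\nabla b|=e^w$,
\begin{equation}\label{eq:hess}
\nabla^2b(N,\cdot)=e^w\,dw,\qquad \Delta b=e^wh,
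\end{equation}
and
\begin{equation}\label{eq:riccati}
\begin{aligned}
e^{-aw}(e^{aw}h)'={}&-\frac{h^2}{n-1}-q-\big(\Ric_g(N,N)-\Ric\big)-|A^\circ|^2\\
&-\frac1\gamma|\nabla^\perp w|^2-\Big(\frac1\gamma-\frac{n-2}{n-1}\Big)(w')^2 .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $|\nabla b|^2=e^{2w}$ gives the first identity in \eqref{eq:hess}. The second follows because $\nabla^2b=e^wA$ on $N^\perp$. Bochner's formula for $b$, divided by $e^{2w}$, now reads
\[
\Delta w+2|\nabla w|^2=(w')^2+2|\nabla^\perp w|^2+|A|^2+h'+w'h+\Ric_g(N,N).
\]
Hence $h'=\Delta w-Hw'-|A|^2-\Ric_g(N,N)$. To conclude, substitute $|A|^2=|A^\circ|^2+\frac{H^2}{n-1}$, $H=h-w'$ and $\Delta w=\Ric-q-\frac1\gamma|\nabla w|^2$.
\end{proof}

Under the hypotheses of Theorem \ref{thm:structure}, every term on the right of \eqref{eq:riccati} is nonpositive.

\subsection{Perturbing the weight}
The next lemma is a variant of the perturbations used in \cite{APX} and \cite[Lemma 3.3]{HW}.

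\begin{lemma}\label{lem:perturb}
Let $(g,u)$ be $\gamma$-admissible.
\begin{enumerate}
\item For every nonempty open $U\subset\inter M$ there is a bounded $\varphi\in C^\infty(M)$ with the following property. For all small $\eps>0$, the function $(1-\eps\varphi)u$ satisfies the first inequality of \eqref{eq:adm} strictly on $M\setminus U$, and the second strictly on $\partial M$.
\item If one of the inequalities \eqref{eq:adm} is strict at some point, there is a smooth $\bar u$ such that $(g,\bar u)$ is strict.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cD:=\Delta+2\langle\nabla\log u,\nabla\,\cdot\,\rangle$ and $u_\eps:=(1-\eps\varphi)u$. Then
\[
(-\gamma\Delta+\Ric)u_\eps=qu_\eps+\eps\gamma u\,\cD\varphi,\qquad
\frac{(u_\eps)_\nu}{u_\eps}=\frac{u_\nu}{u}-\frac{\eps\varphi_\nu}{1-\eps\varphi}.
\]
So for (1) we need $\cD\varphi>0$ on $M\setminus U$ and $\varphi_\nu<0$ on $\partial M$.

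We use interior charts and Fermi charts; in the latter $M=\{x_n\ge0\}$ and $\nu=-\partial_n$. Let $B=M\cap\{|x-p|<r\}$ be relatively compact in such a chart. Put $\xi:=r^2-|x-p|^2$, and let $\beta:=e^{-\Lambda/\xi}$ on $B$ and $\beta:=0$ elsewhere. On $B$,
\[
\cD\beta=\Lambda\beta\,\xi^{-4}\big[(\Lambda-2\xi)|\nabla\xi|^2+\xi^2\cD\xi\big].
\]
Given a neighborhood $B'$ of $p$, we thus have $\cD\beta>0$ on $B\setminus B'$ for large $\Lambda$. On $B\cap\partial M$ we have $\xi_\nu=-2p_n$, so $\beta_\nu<0$ there if $p\in\inter M$.

Let $\mathcal K$ be the convex cone of all $\varphi\in C_c^\infty(M)$ with $\cD\varphi\ge0$ on $M\setminus U$ and $\varphi_\nu\le0$ on $\partial M$. Consider the open set
\[
O:=U\cup\bigcup_{\varphi\in\mathcal K}\{\cD\varphi>0\}.
\]
If $B$ has center $p\in O\cap\inter M$, then some $\varphi_B\in\mathcal K$ has $\cD\varphi_B>0$ on $B\setminus U$ and $(\varphi_B)_\nu<0$ on $B\cap\partial M$. Indeed, if $p\in U$, take $B'\subset U$ and $\varphi_B=\beta$. Otherwise take $\varphi_0\in\mathcal K$ and $B'\Subset\{\cD\varphi_0>0\}$, and let $\varphi_B=\beta+C\varphi_0$ with $C$ large.

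In particular $B\subset O$. Every point of $\overline O$ lies in such a ball, so $O$ is closed and $O=M$. Cover $M$ by countably many such balls $B_i$. Then $\varphi=\sum\eps_i\varphi_{B_i}$ proves (1), if $\eps_i>0$ decreases fast enough.

For (2), suppose first that $q>0$ somewhere. Apply (1) with $U\Subset\{q>0\}\cap\inter M$. For small $\eps$ the pair $(g,u_\eps)$ is strict, and it stays strict when $u_\eps$ is replaced by a close smooth approximation in the strong $C^2$ topology.

Suppose next that the boundary inequality is strict at $x_0$. Take $B\ni x_0$ with $p_n<0$, so small that the inequality is strict on $\overline B\cap\partial M$. For large $\Lambda$ we have $\cD\beta>0$ on all of $B$. Then $(g,(1-\eps\beta)u)$ is admissible for small $\eps$ and falls under the first case.
\end{proof}

\subsection{Smoothing}
For smooth $w$ and a hyperplane $P\subset T_xM$, define
\[
\cL_PG:=\tr_P\nabla^2G+\langle\nabla w,\nabla G\rangle .
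\]
An \emph{upper support} for $G$ at $x$ is a smooth function that is $\ge G$ near $x$ and equals $G$ at $x$. The following lemma is of the type proved by Richberg \cite{Ri}, Greene--Wu \cite{GW} and Wu \cite{Wu}. We give a proof because of the drift term.

\begin{lemma}\label{lem:smooth}
Let $\partial M$ be compact. Let $G$ be locally Lipschitz on $M$, and smooth near $\partial M$ with $\cL_PG<0$ there for all $P$. Assume that for each compact $K\subset\inter M$ there are $c,C>0$ such that, at every $x\in K$, $G$ has an upper support $G_x$ with
\[
\nabla^2G_x(x)\le Cg,\qquad \cL_PG_x(x)\le-c\quad\text{for all }P .
\]
Then, for each continuous $\eps:M\to(0,\infty)$, there is $\widehat G\in C^\infty(M)$ such that $|\widehat G-G|<\eps$, $\widehat G-G$ is constant near $\partial M$, and $\cL_P\widehat G<0$ everywhere for all $P$.
\end{lemma}

\begin{proof}
Work first in a relatively compact interior coordinate ball. The supports have bounded gradients at their contact points, so their coordinate Hessians there are at most $C'I$. Hence $G-\frac{C'}2|x|^2$ is concave, and $D^2G$ is a measure with nonpositive singular part. By Alexandrov's theorem, $G$ is twice differentiable at almost every $y$. At such points, comparison with $G_y$ gives $D^2G(y)\le C'I$ and $\cL_PG(y)\le-c$.

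For a hyperplane $P\subset\mathbb R^n$, write $\cL_P=a_P^{ij}(x)\partial_{ij}+b_P^i(x)\partial_i$. The matrix $a_P(x)\ge0$ is the inverse of $g(x)|_P$, viewed as an element of $P\otimes P$. So, given $\delta>0$, we have $a_P(x)\ge(1-\delta)a_P(y)$ for all $P$ once $|x-y|$ is small. Pairing this with $D^2G(y)-C'I\le0$, and using the uniform continuity of the coefficients, we get
\[
a^{ij}_P(x)\partial_{ij}G(y)+b_P^i(x)\partial_iG(y)\le(1-\delta)\cL_PG(y)+O(\delta)\le-\frac c2
\]
for $\delta$ and $|x-y|$ small. Integrating in $y$ shows that all sufficiently fine mollifications of $G$ satisfy $\cL_P\le-c/2$ on a given smaller ball.

Now take locally finite open covers $V_i\Subset U_i$, $i\geq 0$, of $M$. Here $V_0$ and $U_0$ are thin collars of $\partial M$, and the other $U_i$ are interior balls on which the above applies. Choose smooth $\zeta_i:U_i\to[-1,1]$, equal to $-1$ on $V_i$ and to $1$ outside a compact subset of $U_i$. Choose small $\delta_i>0$, and then mollifications $G_i$ with $|G_i-G|<\delta_i/4$, so that $\cL_P(G_i+\delta_i\zeta_i)<0$ on $U_i$. For $i=0$ take $G_0=G$. With $\vartheta$ a smooth even probability density supported in $[-\frac12,\frac12]$, set
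\[
\widehat G(x):=\int\min_{i:\,x\in U_i}\big(G_i(x)+\delta_i\zeta_i(x)+\delta_it_i\big)\prod_{i:\,x\in U_i}\vartheta(t_i)\,dt_i .
\]
The $i$-th entry is larger than $G$ where $\zeta_i=1$, and smaller than $G$ on $V_i$. So it does not contribute near the frontier of $U_i$.

Locally, $\widehat G$ is therefore a smooth concave function of finitely many of the $G_i+\delta_i\zeta_i$, whose partial derivatives are nonnegative and sum to $1$. The chain rule gives $\cL_P\widehat G<0$. Finally, $\widehat G=G-\delta_0$ near $\partial M$, and $|\widehat G-G|(x)\le2\max\{\delta_i:x\in U_i\}<\eps(x)$ if the $\delta_i$ are small.
\end{proof}

\section{Sharpness of the assumptions}\label{sec:sharp}

The inequality $q>0$ is equivalent to the positivity of the tensor
\[
\mathcal T:=\Ric_g-\big(\Delta_gw+\tfrac1\gamma|\nabla w|_g^2\big)g.
\]
If $g=e^{2\phi}g_0$, the usual conformal formulas give, with all operations on the right taken in $g_0$,
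\begin{equation}\label{eq:conf}
\begin{aligned}
\mathcal T={}&\Ric_{g_0}-(n-2)(\nabla^2\phi-d\phi\otimes d\phi)\\
&-\Big(\Delta(\phi+w)+(n-2)\langle\nabla\phi,\nabla(\phi+w)\rangle+\tfrac1\gamma|\nabla w|^2\Big)g_0 .
\end{aligned}
\end{equation}
Likewise, $H_{\partial M}+w_\nu$ has the sign of $H_{g_0}+\partial_{\nu_0}\big((n-1)\phi+w\big)$. We abbreviate
\[
S_c(\psi):=(c-1)(\Delta\psi)\,g_0-(n-2)\nabla^2\psi .
\]

\begin{proposition}\label{prop:flex}
Let $n\ge3$ and $\gamma>\frac{n-1}{n-2}$. Every compact $M^n$ with nonempty boundary carries a smooth strict $\gamma$-admissible pair.
\end{proposition}

\begin{proof}
Let $Q(c):=(n-1)(c-1)-c^2/\gamma$. The assumption on $\gamma$ says precisely that $Q(n-1)>0$. Fix $\eta,\delta>0$ such that $Q\ge2\delta$ on $[c_-,c_+]$, where $c_\pm:=n-1\pm\eta$.

By Gromov's theorem \cite{Gr}, $M$ has a metric $g_0$ with $\Ric_{g_0}>0$. Since $M$ is connected and $\partial M\ne\emptyset$, there is a Morse function $\psi\le0$ with regular level $\psi^{-1}(0)=\partial M$ and with no critical point of index $n$. Composing $\psi$ with a diffeomorphism supported near the critical points, we arrange that its Hessian at each of them has only the eigenvalues $1$ and $-\mu$, with $\mu>0$ as small as we like. The eigenvalue $1$ occurs, and $c_+-1>n-2$. So $S_{c_+}(\psi)>0$ at the critical points. For large $\Lambda$ it follows that
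\[
S_{c_+}(e^{\Lambda\psi})\ge\Lambda e^{\Lambda\psi}\big(S_{c_+}(\psi)+\Lambda\eta|\nabla\psi|^2g_0\big)>0\quad\text{on }M .
\]

Fix such a $\Lambda$. Put $v:=1+\eps-e^{\Lambda\psi}$ and $g:=v^{-2}g_0$. Let $w:=W(\log v)$, where $c:=W'$ takes values in $[c_-,c_+]$ and $|W''|\le\delta$. Then \eqref{eq:conf} becomes
\[
\mathcal T=\Ric_{g_0}+\frac1v\,S_c(e^{\Lambda\psi})+\big(Q(c)-W''\big)\frac{|\nabla v|^2}{v^2}\,g_0 .
\]
The gradient $\nabla v$ is independent of $\eps$ and does not vanish on $\partial M$. So there is $t_0>0$, independent of $\eps$ and $W$, such that the third term dominates the second where $v\le t_0$. Choose $W$ and $t_1\in(0,t_0)$ so that $c=c_+$ for $v\ge t_0$ and $c=c_-$ for $v\le t_1$. Then $\mathcal T>0$ everywhere. For $\eps<t_1$, the boundary expression has the sign of $H_{g_0}+\eta|\nabla v|/\eps$, which is positive for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noncompact}(2)]
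On the hyperboloid $\mathbb H^n=\{t^2=1+|x|^2+y^2,\ t>0\}$, with $x\in\mathbb R^{n-1}$, we have
\[
\nabla^2t=tg,\quad\nabla^2y=yg,\quad|\nabla t|^2=t^2-1,\quad|\nabla y|^2=1+y^2,\quad\langle\nabla t,\nabla y\rangle=ty .
\]
Set
\[
\varphi:=t^{-1/2},\qquad M:=\{|y|\le\eps\varphi\},\qquad w:=-\tfrac k2y^2,\qquad k:=n-\tfrac78 .
\]
For fixed $x$, the function $yt^{1/2}$ has positive derivative in $y$. So $M$ is a closed smooth domain diffeomorphic to $[0,1]\times\mathbb R^{n-1}$, and it is complete. Since $|y|\le\eps$ on $M$,
\[
q=-(n-1)+k\big(1+(n+1)y^2\big)-\tfrac{k^2}\gamma y^2(1+y^2)=\tfrac18+O(\eps^2).
\]
Next, $\nabla^2\varphi=\varphi\,(-\frac12g+\frac34t^{-2}dt\otimes dt)$. As $n\ge3$, its trace on any hyperplane is at most $-\varphi/4$. Also $\langle\nabla y,\nabla\varphi\rangle=-y\varphi/2$. On the boundary component where $\Theta:=y-\eps\varphi$ vanishes, we therefore have
\[
\begin{aligned}
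|\nabla\Theta|\,(H_{\partial M}+w_\nu)&=\tr_{\nu^\perp}\nabla^2\Theta+\langle\nabla w,\nabla\Theta\rangle\\
&\ge(n-1)y+\tfrac14y-ky\big(1+\tfrac32y^2\big)=y\big(\tfrac18-\tfrac{3k}2y^2\big).
\end{aligned}
\]
The other component is symmetric. Thus $(g,e^{w/\gamma})$ is strict for small $\eps$.
\end{proof}

\section{The rigid alternative: reduction to strict pairs}\label{sec:rigid}

In this section the hypotheses of Theorem \ref{thm:structure} are in force. Let $\Phi(s,x):=\exp_x(-s\nu)$, $x\in\Sigma$, be the normal exponential map of $g$. We call $t>0$ \emph{rigid} if:
\begin{itemize}
\item $\Phi$ embeds $[0,t]\times\Sigma$ in $M$ and sends $(0,t]\times\Sigma$ into $\inter M$;
\item on $[0,t]\times\Sigma$ we have $\Phi^*g=ds^2+f(s)^2g_\Sigma$, $e^wf^{n-1}$ is constant, and $q=0$;
\item $f$ is constant, unless $n\ge3$ and $\gamma=\frac{n-1}{n-2}$.
\end{itemize}
The slices of such a collar satisfy $H+w'=0$.

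\begin{lemma}\label{lem:local}
Either some $t>0$ is rigid, or the manifold $M$ carries a smooth strict $\gamma$-admissible pair.
\end{lemma}

\begin{proof}
Since $\tg$ is $C^2$, its geodesic flow is $C^1$. So its normal exponential map is a $C^1$ diffeomorphism onto a thin collar of $\Sigma$. There the $\tg$-distance $\rho$ from $\Sigma$ has $C^1$ gradient, hence is $C^2$. If smooth functions converge to $w$ in $C^2$, the geodesic flows converge in $C^1$ and the distance functions converge in $C^2$. Therefore \eqref{eq:hess} holds for $b=\rho$, and so does \eqref{eq:riccati} after multiplication by $e^{aw}$ and integration along $N$. On $\Sigma$ we have $N=-\nu$ and $h=-(H_{\partial M}+w_\nu)\le0$. Thus $h\le0$ on the collar.

\textbf{Case 1: $h\equiv0$.} Then $\rho$ is harmonic, so $\rho$ and $w=\log|\nabla\rho|$ are smooth. All terms on the right of \eqref{eq:riccati} vanish. In particular $q=0$, and $w$ is constant on the level sets of $\rho$, which are therefore $g$-equidistant. They are umbilic with $H=-w'$. So the metric is a warped product with $e^wf^{n-1}$ constant. If $\frac1\gamma>\frac{n-2}{n-1}$, then also $w'=0$. Hence small $t$ are rigid.

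\textbf{Case 2: $h<0$ at a point of some $S=\{\rho=t\}$, $t>0$.} If the collar is thin, $S$ is a $C^2$ graph over $\Sigma$ in the coordinates $\Phi$. Since $\Sigma$ is connected, it has a Morse function $\eta$ whose critical points all lie in the projection of $S\cap\{h<0\}$. Extend $\eta$ independently of $s$.

For a $C^2$ function $b$ without critical points, put $h[b]:=e^{-w}\operatorname{div}(e^w\nabla b/|\nabla b|)$, so that $h[\rho]=h$. For fixed $\varphi$ we have, uniformly near $S$,
\[
h[\rho+\eps\varphi]=h+\eps\big(e^{-w}\tr_{N^\perp}\nabla^2\varphi+\langle X,\nabla\varphi\rangle\big)+O(\eps^2),
\]
where $X$ is a continuous vector field independent of $\varphi$. For $\varphi=-e^{\Lambda\eta}$, the coefficient of $\eps$ is
\[
-e^{\Lambda\eta}\big(\Lambda^2e^{-w}|\nabla^\perp\eta|^2+O(\Lambda)\big).
\]
For large $\Lambda$ this is negative near the compact set $S\cap\{h=0\}$. Since $h\le0$, we get $h[\rho+\eps\varphi]<0$ on a fixed neighborhood of $S$, for all small $\eps>0$.

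Approximate the graph $\{\rho+\eps\varphi=t\}$ in $C^2$ by a smooth graph $\Sigma'$, and remove the region between $\Sigma$ and $\Sigma'$. The remaining manifold is complete and diffeomorphic to $M$. On it $(g,u)$ is admissible, with $H_{\Sigma'}+w_\nu>0$. Lemma \ref{lem:perturb}(2) concludes the proof.
\end{proof}

\begin{proposition}\label{prop:reduction}
At least one of the following holds: case \textup{(a)} of Theorem \ref{thm:structure}; $M$ is diffeomorphic to $[0,\infty)\times\Sigma$; or $M$ carries a smooth strict $\gamma$-admissible pair.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:local} we may assume that rigid numbers exist. Let $T$ be their supremum. For $t<T$, the set $\Omega_t:=\Phi([0,t)\times\Sigma)$ is open, with frontier $\Phi(\{t\}\times\Sigma)$. Hence $s=d_g(\Sigma,\cdot)$ on $\Omega_T$, and $\Omega_T=\{d_g(\Sigma,\cdot)<T\}$. If $T=\infty$, then $M\cong[0,\infty)\times\Sigma$.

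Let $T<\infty$. By completeness, $\Phi$ extends smoothly to $s=T$. Since $e^wf^{n-1}$ is a positive constant, $f(T)>0$. So $\Phi$ is an immersion on $[0,T]\times\Sigma$, and $\iota:=\Phi(T,\cdot)$ is an immersed hypersurface with $H+w'=0$, disjoint from $\Omega_T$.

We use the strong maximum principle in the following form. Let hypersurfaces $S_1,S_2$ be tangent at a point with common unit normal $N$, and let $S_2$ lie on the side of $S_1$ into which $N$ points. If $H+\langle\nabla w,N\rangle$ is $\le0$ on $S_1$ and $\ge0$ on $S_2$, then they coincide near that point.

\textbf{Case 1: $\iota(\Sigma)$ meets $\partial M$.} At a contact point, $\partial_s\Phi=\nu$. By the maximum principle $\iota^{-1}(\partial M)$ is open. It is also closed, so $\iota(\Sigma)\subset\partial M$. Only one geodesic arrives at a given boundary point with velocity $\nu$, so $\iota$ is injective. Thus $\Phi$ embeds $[0,T]\times\Sigma$ as an open and closed subset of $M$, and (a) holds with $L=T$.

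\textbf{Case 2: $\iota(\Sigma)\subset\inter M$, and $\iota(x)=\iota(y)$ for some $x\ne y$.} The two sheets bound disjoint one-sided neighborhoods contained in $\Omega_T$. Hence $\partial_s\Phi(T,x)=-\partial_s\Phi(T,y)$, and each sheet lies on the forward side of the other. In particular there are no triple points, and by the maximum principle the sheets coincide locally.

The set of points of $\Sigma$ having such a partner is therefore open. It is closed because $\iota$ is an immersion of a compact manifold. We obtain a smooth free involution $\tau$ with $\iota\circ\tau=\iota$, and it preserves $\iota^*g=f(T)^2g_\Sigma$. The normal geodesics continue as $\Phi(2T-s,x)=\Phi(s,\tau x)$. So $\Phi:[0,2T]\times\Sigma\to M$ is a local diffeomorphism with open and closed image, which identifies exactly $(s,x)$ and $(2T-s,\tau x)$. This is (a), with $L=2T$ and $f(2T-s)=f(s)$.

\textbf{Case 3: $\iota$ is an embedding into $\inter M$.} Then $M\setminus\Omega_T$ is diffeomorphic to $M$, and $(g,u)$ is admissible on it. Apply Lemma \ref{lem:local} to its boundary component $\iota(\Sigma)$. A rigid collar would contradict the definition of $T$, so we obtain a smooth strict pair.
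\end{proof}

\section{Proof of Theorem \ref{thm:structure} and Theorem \ref{thm:noncompact}(1)}\label{sec:proofs}

In the next two lemmas we assume the hypotheses of Theorem \ref{thm:structure}, and also that $(g,u)$ is smooth and strict. Let $\rho(x)$ be the infimum of the $\tg$-lengths of curves in $M$ from $\Sigma$ to $x$. This function is locally Lipschitz, and smooth near $\Sigma$.

A \emph{segment} to $x\notin\Sigma$ is a curve $\sigma:[0,\ell]\to M$, parameterized by $g$-arclength, that realizes $\rho(x)$ and has $\sigma((0,\ell))\subset\inter M$. If $x\in\partial M$, we also require $\sigma'(\ell)=\nu$. A segment is an injective $\tg$-geodesic orthogonal to $\Sigma$.

\begin{lemma}\label{lem:barrier}
There are $c_0,C_0>0$ such that the following hold for every segment $\sigma:[0,\ell]\to M$ with endpoint $x$.
\begin{enumerate}
\item $\rho$ has an upper support $b$ at $x$ with $|\nabla b|=e^w$ near $x$, $N(x)=\sigma'(\ell)$, and $\Delta b(x)\le-c_0e^{(1-a)w(x)}$.
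\item If $\sigma$ lies in a compact set $K$, then $\nabla^2b(x)\le C_Kg$, with $C_K$ independent of $\sigma$.
\item If $n\geq3$ or $\gamma<4$, then $\ell\le\rho(x)+C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a version of Calabi's barrier argument \cite{Ca}. Take $\tg$-normal coordinates $y$ on $\Sigma$ centered at $\sigma(0)$. Let $\Sigma'$ be the local graph over $\Sigma$ at outward $\tg$-distance $\eps|y|^2$. Since $\Sigma$ is compact, we can fix $\eps>0$, independent of $\sigma$, so that $\Sigma'$ satisfies
\[
h\le-\tfrac12\min_\Sigma(H_{\partial M}+w_\nu)<0
\]
at $\sigma(0)$, with respect to $\sigma'(0)$.

Consider normal fields $V$ along $\sigma$ with $V(\ell)=0$. The $\tg$-index form $I$ relative to $\Sigma$ is nonnegative on them, and the index form relative to $\Sigma'$ is $I(V,V)+2\eps|V(0)|^2$. If the latter vanishes, then $V(0)=0$ and $V$ lies in the kernel of $I$. So $V$ is a Jacobi field satisfying the boundary condition of $\Sigma$, which forces $V'(0)=0$ and $V=0$. Hence $\Sigma'$ has no focal point on $\sigma$, endpoint included.

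The normal exponential map of $\Sigma'$ thus defines a smooth $\tg$-distance function $b$ near $\sigma$, with $b=\rho$ on $\sigma$. For $x'\in M$ near $x$, the corresponding geodesic from $\Sigma'$ to $x'$ is $C^1$-close to $\sigma$. It crosses $\Sigma$ near its initial point and then stays in $M$. Therefore $b(x')\ge\rho(x')$.

Along $\sigma$, the function $z:=e^{aw}h$ satisfies $z(0)\le-c_0$ for a uniform $c_0>0$. By \eqref{eq:riccati},
\begin{equation}\label{eq:z}
z'\le-\frac{e^{-aw}z^2}{n-1}.
\end{equation}
So $z\le-c_0$, and (1) follows from \eqref{eq:hess}.

The $\tg$-Hessian $Y$ of $b$ solves $\dot Y+Y^2+\widetilde R(\cdot,\dot\sigma)\dot\sigma=0$ in $\tg$-arclength, with uniformly bounded initial value. Its largest eigenvalue therefore increases by at most $\rho(x)\max_K|\Sect_{\tg}|$. The Hessians of $b$ for $g$ and $\tg$ differ by $O(|\nabla w||\nabla b|)$, which gives (2).

For (3), let $n\ge3$. By \eqref{eq:z}, $(1/z)'\ge e^{-aw}/(n-1)$, so $\int_0^\ell e^{-aw}\le(n-1)/c_0$. Since $a\ge0$, we have $1\le e^w+e^{-aw}$. Integrating gives $\ell\le\rho(x)+(n-1)/c_0$. If $n=2$, then $a=-1$, and \eqref{eq:riccati} gives
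\[
h'\le w'h-h^2-\tfrac1\gamma(w')^2\le-\big(1-\tfrac\gamma4\big)h^2 .
\]
For $\gamma<4$ this yields $\ell\le\big((1-\frac\gamma4)|h(0)|\big)^{-1}$.
\end{proof}

\begin{lemma}\label{lem:proper}
The function $\rho$ is proper, $\partial M=\Sigma$, and every interior point is the endpoint of a segment.
\end{lemma}

\begin{proof}
Let $R>0$ be the supremum of those $r$ for which $\{\rho\le r\}$ is compact and disjoint from $\partial M\setminus\Sigma$. By Arzel\`a--Ascoli, every $x$ with $0<\rho(x)<R$ is the endpoint of a segment. It suffices to show that $R=\infty$, so suppose $R<\infty$.

The set $\{\rho<R\}$ is $g$-bounded, by Lemma \ref{lem:barrier}(3) or by compactness of $M$. Since $\rho$ is a length distance, its closure is $K:=\{\rho\le R\}$, which is thus compact. If $K'$ is a compact neighborhood of $K$, then $\rho>R$ on the frontier of $K'$. So $K'$ contains $\{\rho\le R+\eps\}$ for some $\eps>0$. By the definition of $R$, the set $K$ must therefore contain a point $x\in\partial M\setminus\Sigma$.

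This point minimizes $\rho$ on $\partial M\setminus\Sigma$, and $\rho(x)=R$. A shortest curve from $\Sigma$ to $x$ exists, because $\{\rho\le R+\eps\}$ is compact. Its interior lies in $\{0<\rho<R\}$, and it arrives orthogonally by the first variation formula. So it is a segment.

Let $b$ be given by Lemma \ref{lem:barrier}. Then $b|_{\partial M}$ has a local minimum at $x$, and $\nabla b(x)=e^w\nu$. By \eqref{eq:hess}, at $x$,
\[
0>\Delta b=\Delta_{\partial M}b+H_{\partial M}\,b_\nu+\nabla^2b(\nu,\nu)\ge e^w(H_{\partial M}+w_\nu)>0 ,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
The two cases exclude each other, since $\pi_1(M,\partial M)$ is trivial in (b) and nontrivial in (a). Statement (b) concerns only the smooth manifold $M$, and it holds for $[0,\infty)\times\Sigma$. By Proposition \ref{prop:reduction}, it remains to prove (b) when $(g,u)$ is smooth and strict.

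By Lemma \ref{lem:proper}, $\partial M=\Sigma$, and each $x$ with $0<\rho(x)\le r$ is reached by a segment lying in the compact set $\{\rho\le r\}$. Lemma \ref{lem:barrier} gives an upper support $b$ with $\Delta b(x)\le-c_r<0$, and with $\nabla^2b(x)$ bounded above in terms of $r$.

Let $P\subset T_xM$ be a hyperplane. Write its unit normal as $\cos\theta\,N+\sin\theta\,E$, where $E\perp N$ is a unit vector. By \eqref{eq:hess} and Young's inequality,
\[
\begin{aligned}
\cL_Pb&=\cos^2\theta\,\Delta b+\sin^2\theta\,\big(\tr_{E^\perp}\nabla^2b+e^ww'\big)-2\sin\theta\cos\theta\,e^wdw(E)\\
&\le-\tfrac12c_r+C_re^{2w}\sin^2\theta ,
\end{aligned}
\]
where we may take $C_r>0$ nondecreasing in $r$. Choose a smooth $\chi:\mathbb R\to\mathbb R$ with $\chi'>0$ and $\chi''(r)\le-C_r\chi'(r)$ for $r>0$. We may also take $c_r$ nonincreasing. Using the estimate with $\rho(x)$ in place of $r$, we obtain at $x$
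\[
\cL_P(\chi\circ b)=\chi'\,\cL_Pb+\chi''e^{2w}\sin^2\theta\le-\tfrac12c_r\chi',\qquad \nabla^2(\chi\circ b)\le\chi'\,\nabla^2b .
\]
Near $\Sigma$, the function $G:=\chi\circ\rho$ is smooth and inherits the first inequality, up to $\Sigma$ by continuity. So Lemma \ref{lem:smooth} applies to $G$.

Choose $\widehat G$ with $\chi(\rho-1)<\widehat G<\chi(\rho+1)$, and put $F_0:=\chi^{-1}\circ\widehat G$. Then $F_0$ is smooth, proper and bounded below. It is constant on $\Sigma$ and has no critical point there. At a critical point the drift term in $\cL_P$ vanishes, so
\begin{equation}\label{eq:crit}
dF_0(x)=0\quad\Longrightarrow\quad\tr_P\nabla^2F_0(x)<0\ \text{ for every hyperplane }P .
\end{equation}
Property \eqref{eq:crit} is open in the strong $C^2$ topology. Hence it also holds for a nearby Morse function $F$, which we take equal to $F_0$ near $\Sigma$ and within distance $1$ of $F_0$.

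At a nondegenerate critical point of index $0$ or $1$, the Hessian is positive definite on some hyperplane, contradicting \eqref{eq:crit}. So all indices are at least $2$. In particular $F$ attains its minimum only on $\Sigma$. Subtracting this minimum gives (b).
\end{proof}

For surfaces we force a stable geodesic through a prescribed point, following the capturing method of \cite{Liu,APX,HW}.

\begin{proof}[Proof of Theorem \ref{thm:noncompact}(1)]
Since $\pi_1(M,\partial M)\ne0$, the universal cover has disconnected boundary. The surfaces covered by a flat strip are those listed in the statement. So we may assume that $M$ is simply connected with disconnected boundary, and must show that $w$ is constant and $M$ is a flat strip.

The boundary components are then properly embedded lines. An embedded arc $\Gamma$ joining two of them through the interior separates $M$ into two parts $M_\pm$. Each part contains half of a boundary line and is therefore unbounded. Put $\delta:=\frac12(\frac1\gamma-\frac14)>0$.

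\begin{claim}
Let $\bar w$ be any smooth function with $H_{\partial M}+\bar w_\nu>0$, and put $\bar q:=\Ric-\Delta\bar w-\frac1\gamma|\nabla\bar w|^2$. There is a $1$-Lipschitz curve $\sigma:\mathbb R\to(M,g)$ such that
\begin{equation}\label{eq:stab}
\int_{\mathbb R}\big(\bar q+\delta|\nabla\bar w|^2\big)(\sigma(s))\,\psi^2\,ds\le C(\gamma)\int_{\mathbb R}(\psi')^2\,ds\qquad\text{for all }\psi\in C_c^\infty(\mathbb R).
\end{equation}
\end{claim}

\begin{proof}[Proof of the claim]
Let $\bar g:=e^{2\bar w}g$ and $d:=d_g(\Gamma,\cdot)$. In the compact set $\{d\le j\}$, minimize $\bar g$-length among curves from $M_-\cap\{d=j\}$ to $M_+\cap\{d=j\}$. A minimizer $\sigma_j$ meets $\{d=j\}$ only at its endpoints. Its interior avoids $\partial M$, which is strictly convex for $\bar g$. So it is a stable $\bar g$-geodesic. Parameterized by $g$-arclength with $\sigma_j(0)\in\Gamma$, it is defined at least on $[-j,j]$.

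The curvature of $\bar g$ is $e^{-2\bar w}(\bar q+\frac1\gamma|\nabla\bar w|^2)$. For $\psi\in C_c^\infty((-j,j))$, the second variation with normal speed $e^{\bar w/2}\psi$ gives
\[
\int\big(\bar q+\tfrac1\gamma|\nabla\bar w|^2\big)\psi^2\le\int\big(\psi'+\tfrac12\bar w'\psi\big)^2\le\int C(\gamma)(\psi')^2+\big(\tfrac14+\delta\big)|\nabla\bar w|^2\psi^2 .
\]
A locally uniform subsequential limit of the $\sigma_j$ satisfies \eqref{eq:stab}.
\end{proof}

There are cutoffs $\psi_i\to1$ with $\int(\psi_i')^2\to0$. So the curve in the claim cannot lie entirely in $\{\bar q>0\}$. By Lemma \ref{lem:perturb}(2), this forces $q\equiv0$ and $H_{\partial M}+w_\nu\equiv0$.

Fix $p\in\inter M$. By Lemma \ref{lem:perturb}(1) and smooth approximation, there are smooth $w_j\to w$ in $C^2_{\rm loc}$ that satisfy the strict boundary inequality and have $q_j>0$ outside $B_{1/j}(p)$. The curve associated with $w_j$ must meet $B_{1/j}(p)$, and we may assume it does so at time $0$. A subsequence converges to a curve through $p$ along which \eqref{eq:stab} holds for $w$. Testing with $\psi_i$ gives $\nabla w(p)=0$.

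Thus $w$ is constant, $M$ is flat, and $\partial M$ is geodesic. Being complete and simply connected, $M$ develops isometrically onto a convex planar region bounded by at least two disjoint lines. Such a region is a strip.
\end{proof}

\section{Appendix: Closed manifolds}

\begin{proposition}\label{prop:closed}
Let $M^n$, $n\ge3$, be closed. Suppose it has a Morse function $\psi$ whose critical points, apart from local maxima, have index at most $k$. Suppose that $c>1$ and $\gamma$ satisfy
\[
(c-1)(n-k)>n-2,\qquad \gamma>\frac{c^2}{(n-2)(c-1)} .
\]
Then $M$ has a metric with $\lambda_1(-\gamma\Delta+\Ric)>0$.
\end{proposition}

\begin{proof}
It suffices to find $g$ and $w$ with $\mathcal T>0$. Choose $g_0$ so that near each local maximum it is Euclidean, with $\psi=\mathrm{const}-r^2$ on $\{r\le2r_0\}$. At the other critical points, arrange that $\nabla^2\psi$ has only the eigenvalues $1$ and $-\mu$, with $\mu$ small. The first hypothesis gives $S_c(\psi)>0$ at those points. The second says that $B:=(n-2)(c-1)-c^2/\gamma>0$. For $\phi=\Lambda\psi$ and $w=-c\phi$, formula \eqref{eq:conf} becomes
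\[
\mathcal T=\Ric_{g_0}+\Lambda S_c(\psi)+\Lambda^2\big((n-2)\,d\psi\otimes d\psi+B|\nabla\psi|^2g_0\big).
\]
For large $\Lambda$ this is positive outside the balls $\{r<r_0\}$. We now modify $\phi$ and $w$ radially in each ball.

With $t=-\log r$, write $g=e^{2\omega(t)}(dt^2+g_{\mathbb S^{n-1}})$, and put $p:=\omega'$ and $y:=w'$, where primes are now $t$-derivatives. Apply \eqref{eq:conf} with the cylinder as background. Then $\mathcal T>0$ is equivalent to
\begin{equation}\label{eq:ode}
(n-1)p'+y'<D,\qquad p'+y'<D+(n-2)(1-p^2),
\end{equation}
where $D:=-(n-2)py-y^2/\gamma$. Let $\mathcal R$ be the open subset of the $(p,y)$-plane where both right-hand sides are positive. Any compact smooth path in $\mathcal R$ satisfies \eqref{eq:ode} if it is traversed slowly enough.

On the ray $\{y=-cp,\ p>0\}$ we have $D=(B+n-2)p^2$. By homogeneity of $D$, the set $\mathcal R$ contains an open sector around this ray. At $r=r_0$ we have $p=2\Lambda r_0^2-1$ and $y=-c(p+1)$, and this point lies in the sector for large $\Lambda$. By concavity of $D$ in $y$, the set $\mathcal R$ also contains $\{p=\frac12,\ -\frac c2\le y<0\}$.

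We continue $(p,y)$ past $r=r_0$ in three stages.
\begin{itemize}
\item Move slowly within $\mathcal R$ to $(\frac12,-\eps)$.
\item Move with velocity $(-1,4\eps)$ to $(\frac14,0)$. For small $\eps$ we have $D\ge0$ on this piece, and both left-hand sides of \eqref{eq:ode} are negative.
\item Continue with $y=0$ and $p=-\tanh(t-t_0)$, for the appropriate $t_0$. Here $p'=p^2-1<0$ and $D=0$, so \eqref{eq:ode} holds.
\end{itemize}
The inequalities \eqref{eq:ode} are strict and affine in $(p',y')$, so they survive a small smoothing of the corners. Integrating $p$ and $y$ defines $\omega$ and $w$. For large $t$, the function $w$ is constant and $g$ is a constant multiple of $(1+e^{2t_0}r^2)^{-2}g_0$. Both extend smoothly to $r=0$, with $\mathcal T>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
(1) A closed simply connected manifold of dimension $n\ge6$ has a Morse function with no critical point of index $n-1$ \cite[\S8]{Mi}. Apply Proposition \ref{prop:closed} with $k=n-2$ and $c$ slightly larger than $n/2$.

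(2) On a closed spin manifold with $\Ric\ge0$, harmonic spinors are parallel, by the Lichnerowicz formula.

If $n\equiv1,2\pmod8$ and $n\geq9$, there is a homotopy sphere with nonzero $\alpha$-invariant, so every metric on it has a nonzero harmonic spinor \cite{Hi}. It has no metric with $\Ric\geq 0$. Indeed, a closed simply connected manifold with a nonzero parallel spinor is a product of manifolds with holonomy $SU(m)$, $Sp(m)$, $G_2$ or $Spin(7)$ \cite{Wa}. It then has a nonzero parallel form of degree $2$, $3$ or $4$, which is impossible here. On the other hand, the homotopy sphere has a Morse function with two critical points \cite{Mi}. Proposition \ref{prop:closed}, with $k=0$ and $c=2$, applies for every $\gamma>\frac4{n-2}$.

If $n\equiv0\pmod4$ and $n\geq8$, some boundary connected sum of copies of the $E_8$-plumbing has the standard sphere as boundary \cite{KM}. Closing it with a disk gives a spin manifold with handles only of indices $0$, $n/2$ and $n$. It is almost parallelizable with nonzero signature, so its top Pontryagin class is its only nonzero one, and $\widehat A\ne0$. After taking connected sums, $|\widehat A|$ exceeds the rank $2^{n/2}$ of the spinor bundle. By the index theorem there is then no metric with $\Ric\ge0$. Proposition \ref{prop:closed}, with $k=n/2$ and $c=3$, applies for every $\gamma>\frac9{2(n-2)}$.
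\end{proof}

\begin{thebibliography}{SWZ26}
\bibitem[ALS26]{ALS} G. Antonelli, Y. Li, P. Sweeney Jr, \emph{Rigidity and flexibility under spectral Ricci lower bounds and mean-convex boundary}, arXiv:2605.11384.
\bibitem[APX24]{APX} G. Antonelli, M. Pozzetta, K. Xu, \emph{A sharp spectral splitting theorem}, preprint, 2024.
\bibitem[AX24]{AX} G. Antonelli, K. Xu, \emph{New spectral Bishop--Gromov and Bonnet--Myers theorems and applications to isoperimetry}, preprint, 2024.
\bibitem[AY26]{AY} J. An, S. Yoon, \emph{Contractible 4-manifolds with nonnegative Ricci curvature and Euclidean volume growth}, arXiv:2611.32112.
\bibitem[Cal58]{Ca} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. 25 (1958).
\bibitem[CM24]{CM} A. Cucinotta, A. Mondino, \emph{A splitting theorem for manifolds with a convex boundary component and applications}, arXiv:2406.09784.
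\bibitem[Gro69]{Gr} M. Gromov, \emph{Stable mappings of foliations into manifolds}, Izv. Akad. Nauk SSSR Ser. Mat. 33 (1969).
\bibitem[GW79]{GW} R. E. Greene, H. Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979).
\bibitem[Hit74]{Hi} N. Hitchin, \emph{Harmonic spinors}, Adv. Math. 14 (1974).
\bibitem[HW26]{HW} H. Hong, G. Wang, \emph{A splitting theorem for manifolds with nonnegative spectral Ricci curvature and mean convex boundary}, J. Funct. Anal. 290 (2026), 111381.
\bibitem[Kas83]{Kas} A. Kasue, \emph{Ricci curvature, geodesics and some geometric properties of Riemannian manifolds with boundary}, J. Math. Soc. Japan 35 (1983).
\bibitem[KM63]{KM} M. Kervaire, J. Milnor, \emph{Groups of homotopy spheres: I}, Ann. of Math. 77 (1963).
\bibitem[Li26]{Li} W.-Q. Li, \emph{Positive Bakry--\'Emery Ricci curvature on homotopy spheres}, arXiv:2608.24394.
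\bibitem[Liu13]{Liu} G. Liu, \emph{3-manifolds with nonnegative Ricci curvature}, Invent. Math. 193 (2013).
\bibitem[LM84]{LM} H. B. Lawson, M.-L. Michelsohn, \emph{Embedding and surrounding with positive mean curvature}, Invent. Math. 77 (1984).
\bibitem[Mil65]{Mi} J. Milnor, \emph{Lectures on the h-cobordism theorem}, Princeton University Press, 1965.
\bibitem[MP26]{MP} S. Mannella, M. Pozzetta, \emph{Sharp warped product spectral splitting and applications}, arXiv:2612.02254.
\bibitem[Ric68]{Ri} R. Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. 175 (1968).
\bibitem[RT24]{RT} P. Reiser, F. Tripaldi, \emph{Surgery and positive Bakry--\'Emery Ricci curvature}, arXiv:2410.18859.
\bibitem[Sha86]{Sha86} J.-P. Sha, \emph{$p$-convex Riemannian manifolds}, Invent. Math. 83 (1986).
\bibitem[Sha87]{Sha87} J.-P. Sha, \emph{Handlebodies and $p$-convexity}, J. Differential Geom. 25 (1987), 353--361.
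\bibitem[SWZ26]{SWZ} Y. Sun, C. Wang, G. Zhu, \emph{Warped product splitting under spectral Ricci curvature}, arXiv:2611.40893.
\bibitem[Wan89]{Wa} M. Y. Wang, \emph{Parallel spinors and parallel forms}, Ann. Global Anal. Geom. 7 (1989).
\bibitem[Wu87]{Wu} H. Wu, \emph{Manifolds of partially positive curvature}, Indiana Univ. Math. J. 36 (1987).
\bibitem[Wyl17]{Wy} W. Wylie, \emph{A warped product version of the Cheeger--Gromoll splitting theorem}, Trans. Amer. Math. Soc. 369 (2017).
\end{thebibliography}

\end{document}
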